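\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\tJ}{\tilde{J}}
\newcommand{\tg}{\tilde{g}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Gauss map of the skew mean curvature flow: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Song states that the Gauss map of the skew mean curvature flow (SMCF) is a Schr\"odinger flow. This note proves it by writing the submanifold as a graph over one of its tangent planes. The height function solves the free Schr\"odinger equation up to an error that vanishes to second order at the point of tangency, and one differentiation gives the theorem.
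\end{abstract}

\maketitle

\section{Introduction}

The \emph{skew mean curvature flow} (SMCF) moves a submanifold of codimension two by its mean curvature vector turned through a right angle in the normal plane. It serves as a model for vortex membranes in ideal fluids~\cite{Sh,Kh} and in superfluids~\cite{Je}. For curves in $\R^3$ it is the \emph{vortex filament equation} $\p_t\gamma=\p_s\gamma\times\p_s^2\gamma$ of Da Rios~\cite{Da}.

Differentiating the filament equation in the arc length $s$ shows that the unit tangent $\rho=\p_s\gamma$ solves $\p_t\rho=\rho\times\p_s^2\rho$, which is the \emph{Schr\"odinger flow} into $S^2$. Song~\cite{So} extended this fact to all dimensions. The purpose of this note is to show that the general case also comes down to a single differentiation.

To state the result, let $\Sigma$ be an oriented manifold of dimension $m\ge1$ and let $F:[0,T]\times\Sigma\to\R^{m+2}$ be a smooth family of immersions. Write $g$ for the induced metric and $\bH$ for the trace of the second fundamental form. For an oriented $m$-plane $\xi$, let $J$ be the rotation of $\xi^\bot$ by $\pi/2$ such that a positive basis of $\xi$ followed by $\nu,J\nu$ is a positive basis of $\R^{m+2}$ for every nonzero $\nu\in\xi^\bot$. Taking $\xi$ to be the tangent plane, the SMCF reads
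\begin{equation}\label{e:SMCF}
  \p_tF=J\bH.
\end{equation}

The oriented tangent planes define the Gauss map $\rho$, with values in the Grassmannian $G=G(m,2)$ of oriented $m$-planes in $\R^{m+2}$. The canonical metric $\tg$ and complex structure $\tJ$ of $G$ are recalled in Section~\ref{s:slope}. Let $\tau(\rho)=\tr_g\nabla d\rho$ be the tension field of $\rho(t,\cdot):(\Sigma,g(t))\to(G,\tg)$.

\begin{thm}[Song~\cite{So}]\label{t:main}
If $F$ solves \eqref{e:SMCF}, then its Gauss map $\rho:[0,T]\times\Sigma\to G(m,2)$ solves
\begin{equation}\label{e:gauss}
  \p_t\rho=\tJ(\rho)\tau(\rho).
\end{equation}
\end{thm}

\begin{rem}
The metric in $\tau(\rho)$ varies with time. The statement is pointwise, and $\Sigma$ need not be compact, complete or globally a graph.
\end{rem}

Theorem~\ref{t:main} has two predecessors. Ruh and Vilms~\cite{RV} identified $\tau(\rho)$ with $\nabla^\bot\bH$, and Wang~\cite{Wa} deduced that the mean curvature flow moves the Gauss map by the harmonic map heat flow. Song's proof takes the same route. It shows that the isomorphism of $TG$ with a tensor product of tautological bundles preserves the connections, identifies $d\rho$ with the second fundamental form, applies the Codazzi equation, and checks that $J$ is parallel. The recent treatment of Gauss maps in~\cite{RS} also rests on this isomorphism and the Codazzi equation.

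The proof below needs none of these four steps. Over a tangent plane the submanifold is the graph of a complex function $u$, the Gauss map is the gradient of $u$, and \eqref{e:SMCF} gives $\p_tu=i\Delta u+O(|x|^2)$. The gradient of this equation at $x=0$ is \eqref{e:gauss}.

The ingredients have precedents. The chart on $G$ is classical, and the vanishing of its Christoffel symbols at the center can be read from Wong's geodesic equation~\cite{Wo}, as in~\cite[Section~3]{Wa}. We obtain it from the usual reflection argument for symmetric spaces. The graph equation \eqref{e:graph} appears in Li's work on the stability of planes~\cite[Section~2]{Li}, where it is computed with an explicit normal frame. What this note adds is a derivation of that equation from the skew-symmetry of $J$, and the observation that Theorem~\ref{t:main} is its derivative at one point. No result from these papers is assumed.

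\section{Grassmannian manifolds and Gauss map}

\subsection{Slope coordinates on $G$}\label{s:slope}

We use the same definitions as~\cite{So}. An oriented plane with positive orthonormal basis $e_1,\dots,e_m$ is identified with $\xi=e_1\wedge\dots\wedge e_m$, and $\tg$ is the metric induced from $\Lambda^m\R^{m+2}$. The tangent vectors to $G$ at $\xi$ are the sums
\[
  \sum_{j=1}^m e_1\wedge\dots\wedge e_{j-1}\wedge v_j\wedge e_{j+1}\wedge\dots\wedge e_m,
  \qquad v_j\in\xi^\bot,
\]
and $\tJ$ replaces each $v_j$ by $Jv_j$. Both $\tg$ and $\tJ$ are invariant under $SO(m+2)$.

Now write $\R^{m+2}=\R^m\times\C$, oriented by the standard basis $e_1,\dots,e_m$ of $\R^m$ followed by $1,i$. For $p\in\C^m$, let $\xi_p$ be the plane with positive basis $e_1+p_1,\dots,e_m+p_m$. We call $p$ the \emph{slope} of $\xi_p$. It is the standard chart of $G$ centered at $\xi_0=\R^m$.

\begin{lem}\label{l:chart}
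At $p=0$, the complex structure $\tJ$ is multiplication by $i$, and the Christoffel symbols of $\tg$ vanish.
\end{lem}

\begin{proof}
The product $(e_1+p_1)\wedge\dots\wedge(e_m+p_m)$ has norm $1+O(|p|^2)$, and its linear part in $p$ is the sum above with $v_j=p_j$. Since $J=i$ on $\xi_0^\bot=\C$, the first claim follows.

The rotation $(v,w)\mapsto(v,-w)$ of $\R^m\times\C$ induces the isometry $p\mapsto-p$. So the coefficients of $\tg$ are even in $p$, and their first derivatives vanish at $0$.
\end{proof}

\subsection{Gauss map of a graph}\label{s:graph}

Let $F$ be a smooth family of immersions, and fix a point $(t_0,x_0)$. Equations \eqref{e:SMCF} and \eqref{e:gauss} are invariant under orientation-preserving rigid motions, so we may assume that $F(t_0,x_0)=0$ and $\rho(t_0,x_0)=\xi_0$. Write $F=(y,u)\in\R^m\times\C$. Then $x=y(t_0,\cdot)$ is a positively oriented coordinate system near $x_0$, which we use for all $t$.

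Let $D$ denote the derivative in $x$, let $\Delta=\sum_j\p_j^2$ be the flat Laplacian, and sum over repeated indices. At time $t_0$ we have
\begin{equation}\label{e:normal}
  F=(x,u),\qquad Du(t_0,0)=0,\qquad
  g_{jk}=\delta_{jk}+\langle\p_ju,\p_ku\rangle=\delta_{jk}+O(|x|^2).
\end{equation}

\begin{lem}\label{l:gauss}
In slope coordinates, $\p_t\rho=D\p_tu$ and $\tau(\rho)=D\Delta u$ at $(t_0,0)$.
\end{lem}

\begin{proof}
Near $(t_0,0)$ the slope of the tangent plane is $p=Du\,(Dy)^{-1}$. At that point $Du=0$ and $Dy=I$, so the product rule gives $\p_tp=D\p_tu$.

At time $t_0$ we have $p=Du$. The Christoffel symbols of $g$ vanish at $x=0$ by \eqref{e:normal}, and those of $\tg$ vanish at $p=0$ by Lemma~\ref{l:chart}. Hence the coordinate expression for the tension field,
\[
  \tau(\rho)^\alpha=g^{jk}\bigl(\p_j\p_kp^\alpha-\Gamma_{jk}^l\p_lp^\alpha
  +\tilde\Gamma^\alpha_{\beta\gamma}\p_jp^\beta\p_kp^\gamma\bigr),
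\]
reduces at $(t_0,0)$ to $\Delta p=D\Delta u$.
\end{proof}

\section{Gauss map of SMCF}

\subsection{The SMCF over a tangent plane}

We keep the coordinates of Section~\ref{s:graph}.

\begin{lem}\label{l:flow}
If $F$ solves \eqref{e:SMCF}, then $\p_tu=i\Delta u+O(|x|^2)$ at time $t_0$.
\end{lem}

\begin{proof}
Extend $J$ by zero on the tangent plane, so that it becomes a skew-symmetric operator of norm one on $\R^{m+2}$. By definition, $\bH$ is the normal part of $g^{jk}\p_j\p_kF$. At time $t_0$, therefore,
\[
  \p_tF=J\bigl(0,\,g^{jk}\p_j\p_ku\bigr).
\]
The $\C\to\C$ block of $J$ is a skew-symmetric $2\times2$ matrix, so it is multiplication by $ia$ for a smooth real function $a(x)$. Thus
\begin{equation}\label{e:graph}
  \p_tu=i\,a\,g^{jk}\p_j\p_ku.
\end{equation}
Since $J$ has norm one, $a\le1$. Since $J=i$ on $\C$ at $x=0$, we have $a(0)=1$. So $a$ has a maximum at $0$, and $a=1+O(|x|^2)$. Together with \eqref{e:normal}, this proves the lemma.
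\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

\begin{proof}
The error term in Lemma~\ref{l:flow} is smooth and $O(|x|^2)$, so its gradient vanishes at $x=0$. By Lemmas~\ref{l:chart} and~\ref{l:gauss}, at $(t_0,0)$ we get
\[
  \p_t\rho=D\p_tu=iD\Delta u=\tJ(\rho)\tau(\rho).
\]
The point $(t_0,x_0)$ was arbitrary, so \eqref{e:gauss} holds everywhere.
\end{proof}

\begin{rem}
The argument also covers the mean curvature flow $\p_tF=\bH$ in any codimension $\ell$. Replace $\C$ by $\R^\ell$. The map $(v,w)\mapsto(v,-w)$ still induces an isometry of the Grassmannian, so Lemma~\ref{l:gauss} is unchanged. In \eqref{e:graph}, the factor $ia$ becomes the $\R^\ell\to\R^\ell$ block $B(x)$ of the normal projection. This block is symmetric, with $B\le I$ and $B(0)=I$, so $B=I+O(|x|^2)$. Hence $\p_tu=\Delta u+O(|x|^2)$, which gives Wang's equation $\p_t\rho=\tau(\rho)$. Stationary solutions give the Ruh--Vilms theorem for minimal submanifolds.
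\end{rem}

\end{document}
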